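\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\dx}{\cdot\partial_\xi}
\newcommand{\dv}{\cdot\partial_v}
\newcommand{\tn}{\widetilde\nabla}
\let\phi\varphi

\begin{document}

\title[The Killing tensor equation: prolongation and gap]
{The Killing tensor equation: closed-form prolongation and a sharp gap theorem}
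\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killing tensors of rank $r$ on a projective manifold are known to correspond
to the parallel sections of a projectively invariant connection. We give this
connection and its curvature by closed formulae valid for every $r$. The
curvature amounts to a single tensor of Young type $(r+1,r+1)$, as conjectured
by Houri, Tomoda and Yasui. We then determine how many parallel sections there
can be when the structure is not flat. For every dimension $n\geq3$ and every
rank we find the exact submaximal dimension of the space of Killing tensors,
and we show that Egorov's projective structure attains it in all ranks at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\ge2$ with a torsion-free
connection $\nabla$. A symmetric covariant tensor $k$ of rank $r\geq1$ is a
\emph{Killing tensor} if
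\begin{equation}\label{kill}
\nabla_{(a_0}k_{a_1\cdots a_r)}=0 .
\end{equation}
Equivalently, $k(\dot\gamma,\dots,\dot\gamma)$ is constant along every geodesic
$\gamma$. When $k$ is given projective weight $2r$, equation \eqref{kill}
depends only on the projective class $\bp=[\nabla]$. We write $\cK_r$ for the
space of its solutions.

The main theorem of Gover and Leistner \cite[Section 3.2]{GL} identifies $\cK_r$
with the parallel sections of a projectively invariant connection
$\nabla^{\cT}-\mathcal Q\sharp$ on a tractor bundle $\cT_{(r,r)}$, where
$\nabla^{\cT}$ is the normal tractor connection. In particular it recovers the
classical bound
\begin{equation}\label{max}
\dim\cK_r\leq N(n,r):=\frac1{r+1}\binom{n+r}{r}\binom{n+r-1}{r},
\end{equation}
which is attained locally by flat structures (cf.\ \cite{Th,MSS}). The term
$\mathcal Q$ is the outcome of an elimination procedure, which is carried out in
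\cite{GL} for $r=1,2$. Other procedures are given in \cite{Wo,BCEG,HSSS}.
Houri, Tomoda and Yasui \cite{HTY} wrote out the prolonged equations of a metric
and their integrability conditions for $r\le3$. They conjectured that the
integrability condition has Young type $(r+1,r+1)$ for all $r$. More recently,
Eastwood and Leistner \cite{EL} studied the connection and its curvature for
$r=2$, and Matveev and Nikolayevsky \cite{MN} expanded \eqref{kill} in normal
coordinates, for arbitrary $r$, on locally symmetric spaces.

Less is known about how far $\dim\cK_r$ must drop below \eqref{max} in the
presence of curvature. Kruglikov \cite[Section 3]{Kr} discusses this \emph{gap
problem} for metrics. He records the classical answer for $r=1$ and results for
surfaces with $r=2,3$, proposes an answer for $r=2$, and notes that the higher
ranks are essentially unexplored for $n\geq3$. The corresponding problem for
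projective \emph{symmetries} was solved by Egorov \cite{Eg}, and for general
parabolic geometries by Kruglikov and The \cite{KT}.

This article strengthens the theorem of \cite{GL} in three ways.
Theorem~\ref{thm-conn} gives $\mathcal Q$ for all $r$ by one finite formula with
explicit rational coefficients. Theorem~\ref{thm-curv} does the same for the
curvature, and the conjecture of \cite{HTY} follows
(Corollary~\ref{cor-hty}). Our main result, Theorem~\ref{thm-gap}, solves the gap
problem for projective structures in every rank and every dimension $n\geq3$. If
$(M,\bp)$ is not flat, then
\[
\dim\cK_r\leq N'(n,r)
\]
for the explicit number $N'(n,r)<N(n,r)$ in \eqref{submax}, and this bound is
sharp. For instance, in dimension three the maximal dimensions
$6,20,50,105,\dots$ drop to $5,16,39,81,\dots$. As $r\to\infty$ the ratio $N'/N$
tends to $\frac12+\frac{n}{4(2n-3)}$. To our knowledge no sharp bound of this
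kind was known for general $r$. The bound applies in particular to all metrics of
non-constant curvature, but we do not claim that it is sharp among metrics. We do
not treat the gap for $n=2$.

Several of our tools are standard. The connection is characterised through jets
as in Spencer's theory \cite{Sp}, and inverting the algebraic part of an operator
by a finite Neumann series is familiar from BGG theory \cite{CD,BCEG}. We combine
these with the classical description of normal coordinates by Jacobi fields,
applied on the Thomas cone. For the gap theorem we degenerate an arbitrary
non-flat structure to Egorov's. This step is in the spirit of Geroch's limits of
spacetimes \cite{Ge} and of the reduction to extremal weight curvature in
\cite{KT}. We then determine all Killing tensors of Egorov's structure.

We use abstract indices, with round brackets for symmetrisation. The $m$-jet of a
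section $k$ at $x$ is written $j^m_xk$.

\section{Background}

\subsection{Affine conventions}
All connections on tangent bundles are torsion-free, and
$R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. The projective Weyl tensor is the
totally trace-free part of $R$. Evaluated on vectors $a,b,c$, it differs from
$R(a,b)c$ by a linear combination of $a,b,c$. For $n\geq3$ it takes values in an
irreducible $GL(n,\R)$-module, and it vanishes identically if and only if $\bp$
is flat. Locally $\bp$ contains connections that preserve a volume form, and for
these the projective weights may be ignored.

\subsection{Tractors and the Thomas cone}
We use the following facts from \cite{BEG,CGH} and \cite[Sections 2.2 and 3]{GL}.
Let $\cT$ be the standard tractor bundle, of rank $n+1$. Weighted tractor fields
on $M$ are the homogeneous tensor fields on the \emph{Thomas cone}, an
$\R_+$-bundle $\widetilde M\to M$ canonically associated with $\bp$. The
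canonical tractor $X^A$ is the Euler field, and $Z_A{}^a$ represents the
differential of the projection. The Thomas operator $\D_A$ is a torsion-free
connection on $\widetilde M$, with
\[
\D_AX^B=\delta_A^B,\qquad X^A\D_AV=wV\quad\text{for $V$ of weight $w$}.
\]
On fields of weight $0$ we have $\D_A=Z_A{}^a\nabla^{\cT}_a$. The curvature
$W_{AB}{}^C{}_D$ of $\D$ is annihilated by contracting $X$ into any lower index.
We write it as $W(a,b)c$ for $a,b,c\in\cT$. When working at $x\in M$ we tacitly
fix a point of $\widetilde M$ over $x$.

For any section $k$ of $S^rT^*M(2r)$, let $\phi$ denote the left-hand side of
\eqref{kill} and put
\[
K_{A_1\cdots A_r}=Z_{A_1}{}^{a_1}\cdots Z_{A_r}{}^{a_r}k_{a_1\cdots a_r},
\qquad \Phi_{A_0\cdots A_r}=\D_{(A_0}K_{A_1\cdots A_r)} .
\]
Then $K$ has weight $r$, it is annihilated by contraction with $X$, and
\begin{equation}\label{Phi}
\Phi_{A_0\cdots A_r}=Z_{A_0}{}^{a_0}\cdots Z_{A_r}{}^{a_r}\phi_{a_0\cdots a_r}.
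\end{equation}

\subsection{Young symmetries and $\mathfrak{sl}_2$}\label{alg}
For a vector space $\V$ we regard $S^m\V^*\otimes S^l\V^*$ as the space
$\cP_{m,l}=\cP_{m,l}(\V)$ of polynomials in $(\xi,v)\in\V\times\V$ of bidegree
$(m,l)$. The operators
\[
e=v\dx,\qquad f=\xi\dv,\qquad H=[e,f]
\]
span a copy of $\mathfrak{sl}_2$, and $H=l-m$ on $\cP_{m,l}$. For $m\le l$ the
kernel of $e$ in $\cP_{m,l}$ is the irreducible module $\V_{(l,m)}$ with Young
diagram $(l,m)$, and for $m>l$ it is zero \cite{FH}. Taking $\V=\cT_x$ defines
the bundles $\cT_{(l,m)}$. The rank of $\cT_{(r,r)}$ is $N(n,r)$.

Define $\sigma:\cP_{m,l}\to\cP_{m+1,l-1}$ to be zero if $m\geq l$, and otherwise
set
\begin{equation}\label{sigma}
\sigma=\sum_{j\geq0}\frac{(-1)^j}{(j+1)!\,h(h+1)\cdots(h+j)}\,f^{j+1}e^j,
\qquad h=l-m .
\end{equation}
Put $\pi=1-\sigma e$. This is the usual extremal projector of
$\mathfrak{sl}_2$.

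\begin{lemma}\label{lem-sl2}
For $m<l$ we have $e\sigma=1$ on $\cP_{m,l}$. For $m\leq l+1$, the map $\pi$
projects $\cP_{m,l}$ onto $\ker e$ along the image of $f$. On $\cP_{l,l}$ we have
$\ker e=\ker f$, and $\ker\pi=e\,\cP_{l+1,l-1}$.
\end{lemma}

\begin{proof}
On $\cP_{m,l}$ we have
$ef^{j+1}e^j=f^{j+1}e^{j+1}+(j+1)(h+j)f^je^j$, so the sum for $e\sigma$ telescopes
to $1$. Hence $e\pi=0$ for $m\le l+1$, while $1-\pi$ takes values in the image of
$f$. In a finite-dimensional $\mathfrak{sl}_2$-module, $\ker e$ meets the image of
$f$ trivially. In weight zero, $e$ and $f$ have the same kernel and the same
image.
\end{proof}

\section{Killing equations: the prolongation in closed form}

\subsection{Taylor series along geodesics}
For a symmetric covariant tensor field $T$ of rank $l$ on $\widetilde M$, put
\[
T_m(\xi,v)=\frac1{m!}\,\xi^{B_1}\cdots\xi^{B_m}v^{C_1}\cdots v^{C_l}\,
\D_{B_1}\cdots\D_{B_m}T_{C_1\cdots C_l},\qquad \hat T=\sum_{m\geq0}T_m .
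\]
Then $\hat T$ is the Taylor series in $\xi$ of
$T_{\exp\xi}(\tau v,\dots,\tau v)$, where $\tau$ is parallel transport along
$t\mapsto\exp t\xi$. We write $[\,\cdot\,]_m$ for the part of degree $m$ in
$\xi$. In a parallel frame along the same geodesic, the curvature has the
expansion
\[
W(t)=\sum_{j\geq0}\frac{t^j}{j!}\,\xi^{B_1}\cdots\xi^{B_j}\D_{B_1}\cdots\D_{B_j}W .
\]
Define operators on $\cT$-valued series by
\[
(\mathsf WJ)(t)=W(t)(\xi,J(t))\,\xi,\qquad
\mathsf G(t^j)=\frac{t^{j+2}-t}{(j+1)(j+2)} .
\]
For $a,b\in\cT_x$, the series
\[
J_{a,b}(t)=\sum_{i\geq0}(\mathsf{GW})^i\big((1-t)a+tb\big)
\]
is the unique formal solution of $J''=\mathsf WJ$ with $J(0)=a$ and $J(1)=b$.
All the curvature terms below come from the first order operator
\begin{equation}\label{B}
\sB_{a,b}=\int_0^1\Big((1-t)\big(W(t)(\xi,J_{a,b})\xi\big)\dx
+\big(W(t)(\xi,J_{a,b})v\big)\dv\Big)\,dt .
\end{equation}
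It raises the degree in $\xi$ by at least one, and in each degree the integrand
is a polynomial in $t$. We abbreviate $\sB=\sB_{0,v}$, where $b=v$ is substituted
in the coefficients.

\begin{lemma}\label{lem-jac}
For every symmetric $T$, and for $K$ and $\Phi$ as above,
\begin{align}
\D_a\hat T&=(a\dx+\sB_{a,0})\,\hat T,\label{der}\\
\hat\Phi&=(e-\sB)\,\hat K .\label{keq}
\end{align}
Here $\D_a\hat T=\sum_m\D_aT_m$ is the series of covariant derivatives of the
tensor fields $T_m$.
\end{lemma}

\begin{proof}
For small $\xi$ there is a unique Jacobi field $J$ along $\exp t\xi$ with end
values $a$ and $\tau b$. In a parallel frame its Taylor series in $\xi$ is
$J_{a,b}$, and
\[
J'(0)=b-a-\int_0^1(1-t)\,\mathsf WJ\,dt .
\]
Realise $J$ by a variation through geodesics, with parameter $\epsilon$. The
initial point moves with velocity $a$, and $\xi$ has covariant derivative
$J'(0)$. Extend $v$ by parallel transport, first along the curve of initial
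points and then along each geodesic, to a field $V$. Since
$\D_t\D_\epsilon V=W(\dot\gamma,J)V$, the value of $\D_\epsilon V$ at $t=1$ is
$\int_0^1W(t)(\xi,J)v\,dt$ in the parallel frame. Differentiating
$T(V,\dots,V)|_{t=1}$ at $\epsilon=0$ gives, as Taylor series in $\xi$,
\[
\D_a\hat T+J'(0)\dx\,\hat T=(\D_{\tau b}T)(\tau v,\dots,\tau v)
+\Big(\int_0^1W(t)(\xi,J)v\,dt\Big)\dv\,\hat T .
\]
That is,
\[
\D_a\hat T+(b-a)\dx\,\hat T-\sB_{a,b}\hat T=(\D_{\tau b}T)(\tau v,\dots,\tau v).
\]
Taking $b=0$ gives \eqref{der}. Taking $a=0$, $b=v$ and $T=K$ gives \eqref{keq}.
\end{proof}

\subsection{The connection}
The tractor $K_r$ has weight zero, so
\[
\cL(k):=\pi K_r
\]
is a section of $\cT_{(r,r)}$. The splitting operator of \cite{GL} is a non-zero
constant multiple of $\cL$. Indeed, the Young projector used there evaluates
$\D^rK$ on $(\xi\wedge v)^{\otimes r}$, so it depends only on $K_r$, and
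$\V_{(r,r)}$ occurs exactly once in $\cP_{r,r}$.

\begin{lemma}\label{lem-low}
Let $k$ be arbitrary and $L=\cL(k)$. Then
$\sum_{m=0}^r\pi K_m=L(X+\xi,v)$.
\end{lemma}

\begin{proof}
Put $\alpha=X\dx$ and $\beta=X\dv$. Then
\[
[\alpha,e]=[\beta,f]=0,\qquad[\alpha,f]=\beta,\qquad[\beta,e]=\alpha .
\]
In a parallel frame along $\exp t\xi$, the Euler field is $X+t\xi$. This has two
consequences. First, $(X+\xi)\dv\,\hat K=0$. Second,
$W(t)(\xi,X)=W(t)(\xi,X+t\xi)=0$, so that $J_{X,0}=(1-t)X$ and $\sB_{X,0}=0$.

Fix $1\leq m\leq r$ and put $h=r-m+1$. This is both the projective weight and the
$H$-eigenvalue of $K_{m-1}$. By the first consequence, and by \eqref{der} with
$a=X$,
\[
\beta K_m=-fK_{m-1},\qquad \alpha K_m=hK_{m-1}.
\]
Write $L_m=\pi K_m$ and $K_m=L_m+fY$. The first equation reads
$\beta L_m=-f(K_{m-1}+\beta Y)$. Applying $e$ gives
$\alpha L_m=ef(K_{m-1}+\beta Y)$. Since $\alpha L_m\in\ker e$, and
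$\pi ef=h\pi$ on $\cP_{m-1,r}$, we obtain
\[
\alpha L_m=hL_{m-1}+h\,\pi\beta Y .
\]
Applying $\pi$ to the second equation gives
$\alpha L_m=hL_{m-1}-\pi\beta Y$. Hence $\pi\beta Y=0$ and
$\alpha L_m=hL_{m-1}$. Therefore $L_{r-j}=\alpha^jL/j!$, which is the claim.
\end{proof}

For $L\in\cT_{(r,r)}$ define
\begin{equation}\label{S}
\sS L=\sum_{j\geq0}(\sigma\sB)^j\,L(X+\xi,v).
\end{equation}
The operator $\sigma\sB$ raises the degree in $\xi$ by at least two, and $\sigma$
vanishes on $\cP_{m,r+1}$ for $m>r$. So only $j\leq(r+1)/2$ contribute, and
$\sS L$ is a polynomial of degree at most $r+1$ in $\xi$.

Let $J^r$ be the bundle of $r$-jets of sections $k$, and let $\cF\subset J^r$
consist of the jets with $j^{r-1}\phi=0$.

\begin{prop}\label{prop-jet}
For every $k$,
\begin{equation}\label{rec}
\sum_{m=0}^{r+1}K_m=\sS\cL(k)+\sum_{j\geq0}(\sigma\sB)^j\sigma\hat\Phi .
\end{equation}
The bundle map $j^rk\mapsto(\cL(k),j^{r-1}\phi)$ is injective, and
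$\cL:\cF\to\cT_{(r,r)}$ is an isomorphism. Every $L\in\cT_{(r,r)}|_x$ equals
$\cL(k)(x)$ for some $k$ with $j^r_x\phi=0$.
\end{prop}

\begin{proof}
Let $U$ be the left-hand side of \eqref{rec}. Sum the identities
$K_m=\pi K_m+\sigma eK_m$ over $m\leq r+1$, and note that $\pi K_{r+1}=0$.
Lemma~\ref{lem-low} and \eqref{keq} give
\[
U=\cL(k)(X+\xi,v)+\sigma\hat\Phi+\sigma\sB U .
\]
Iteration gives \eqref{rec}. In particular, $\cL(k)$ and
$\Phi_0,\dots,\Phi_{r-1}$ determine $K_0,\dots,K_r$ at a point. This proves
injectivity.

Now work on $M$. Suppose we add to $k$ a tensor whose Taylor series at $x$ begins
with $T\in\cP_{m,r}(T_xM)$. Then $\phi$ changes by a tensor whose Taylor series
has no terms of degree less than $m-1$ and has $eT$ in degree $m-1$. By
Lemma~\ref{lem-sl2}, $e$ maps $\cP_{m,r}$ onto $\cP_{m-1,r+1}$ for $m\leq r+1$. So
$j^r_x\phi=0$ can be solved order by order, and the freedom at order $m\le r$ is
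$(T_xM)_{(r,m)}$. It follows that every element of $\cF_x$ is the $r$-jet of some
$k$ with $j^r_x\phi=0$. By the branching rule,
\[
\dim\cF_x=\sum_{m=0}^r\dim(\R^n)_{(r,m)}=\dim(\R^{n+1})_{(r,r)} .
\]
Hence the injective map $\cL:\cF\to\cT_{(r,r)}$ is onto.
\end{proof}

\begin{thm}\label{thm-conn}
Let $(M,\bp)$ be a projective manifold and $r\geq1$. For $a\in\cT$ and
$L\in\cT_{(r,r)}$ define
\begin{equation}\label{conn}
a^A\cR_A\sharp L=\pi\big[(a\dx+\sB_{a,0})\,\sS L\big]_r ,
\end{equation}
with $\sigma$, $\sB_{a,b}$ and $\sS$ given by \eqref{sigma}, \eqref{B} and
\eqref{S}. Then $\cR_A=Z_A{}^a\mathcal Q_a$ for a projectively invariant
$\mathcal Q$, and the connection $\tn=\nabla^{\cT}-\mathcal Q\sharp$ has the
following properties.
\begin{enumerate}
\item It is the only connection on $\cT_{(r,r)}$ such that $\tn\cL(k)$ vanishes
at $x$ whenever $j^r_x\phi=0$.
\item The operator $\cL$ is an isomorphism from $\cK_r$ onto the space of
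$\tn$-parallel sections.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{der} we have $\D_a\cL(k)=\pi[(a\dx+\sB_{a,0})\hat K]_r$, and this
involves only $K_0,\dots,K_{r+1}$. Substituting \eqref{rec} and counting degrees
gives, for every $k$,
\begin{equation}\label{Psi}
\begin{split}
\D_a\cL(k)-a^A\cR_A\sharp\cL(k)=\Psi_a:={}&\pi\big(a\dx\,\sigma\Phi_r\big)\\
&+\text{terms linear in }\Phi_0,\dots,\Phi_{r-2}.
\end{split}
\end{equation}
If $j^r_x\phi=0$, then $\Psi(x)=0$ by \eqref{Phi}. For such $k$ the value
$\cL(k)(x)$ is arbitrary, by Proposition~\ref{prop-jet}. Since $\D_X\cL(k)=0$, it
follows that $X^A\cR_A=0$, so $\cR_A=Z_A{}^a\mathcal Q_a$. Every ingredient of
\eqref{conn} is projectively invariant, and hence so is $\mathcal Q$. The same
observation proves (1), because the difference of two connections is algebraic.

If $k\in\cK_r$, then $\cL(k)$ is parallel by (1), and it determines $k$ by
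Proposition~\ref{prop-jet}. Conversely, let $L$ be parallel and let $s$ be the
corresponding section of $\cF$. Fix $x$, and choose $k$ with $j_x^r\phi=0$ and
$\cL(k)(x)=L(x)$. The injective bundle map of Proposition~\ref{prop-jet} sends
$j^rk-s$ to $(\cL(k)-L,\ j^{r-1}\phi)$. Both components have zero $1$-jet at $x$,
the first by (1). So $j^rk-s$ has zero $1$-jet at $x$. Thus $s$ is tangent to a
holonomic section at every point, and therefore $s=j^rk_0$ for some $k_0$. Since
$s$ lies in $\cF$, we have $k_0\in\cK_r$, and $L=\cL(k_0)$.
\end{proof}

The connection constructed in \cite[Section 3.2]{GL} has property (1), as is
observed in the proof of the main theorem there. So \eqref{conn} is a formula for
that connection.

\subsection{The curvature}

\begin{thm}\label{thm-curv}
For $L\in\cT_{(r,r)}$ put
\begin{equation}\label{Theta}
\Theta(L)=-\pi\big[\sB\,\sS L\big]_{r+1}.
\end{equation}
Then $\Theta(L)$ is annihilated by every contraction with $X$, so it is a
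weighted tensor on $M$ of Young type $(r+1,r+1)$. The curvature of $\tn$ is
\begin{equation}\label{curv}
\widetilde R(a,b)L=\big((a\dx)(b\dv)-(b\dx)(a\dv)\big)\,\Theta(L).
\end{equation}
\end{thm}

\begin{proof}
Choose $k$ with $j^r_x\phi=0$ and $\cL(k)(x)=L$. At $x$ we have $\Phi_m=0$ for
$m\leq r$. By \eqref{Phi}, $\Phi_{r+1}$ is the pull-back by $Z$ of the Taylor term
of $\phi$ of degree $r+1$. By \eqref{keq} and \eqref{rec},
\[
\Phi_{r+1}=eK_{r+2}-[\sB\,\sS L]_{r+1}.
\]
Lemma~\ref{lem-sl2} gives $\pi\Phi_{r+1}=\Theta(L)$, which proves the first
assertion. Adding to $k$ a tensor whose Taylor series starts in degree $r+2$
changes $\Phi_{r+1}$ by the pull-back of an arbitrary element of
$e\,\cP_{r+2,r}(T_xM)$. By Lemma~\ref{lem-sl2} we may therefore assume that
$\Phi_{r+1}=\Theta(L)=:\Theta$ at $x$.

The curvature applied to $\cL(k)$ is the covariant exterior derivative of the
$1$-form $\Psi$ in \eqref{Psi}. Since $\Psi(x)=0$, we may compute this derivative
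at $x$ using $\D$. By \eqref{der}, at $x$ we have $\D_a\Phi_m=0$ for $m<r$ and
$\D_a\Phi_r=a\dx\,\Theta$. Hence
\[
\widetilde R(a,b)L=\pi\big((b\dx)\,\sigma\,(a\dx)-(a\dx)\,\sigma\,(b\dx)\big)\Theta .
\]
Now $e\Theta=f\Theta=0$. So $a\dx\,\Theta$ lies in $\cP_{r,r+1}\cap\ker e$, where
$\sigma=f$, and
\[
\sigma(a\dx\,\Theta)=f(a\dx\,\Theta)=-a\dv\,\Theta .
\]
This gives \eqref{curv} with $\pi$ applied to the right-hand side. The operator
in \eqref{curv} commutes with $e$, so $\pi$ may be omitted.
\end{proof}

Substituting $a=\xi$ and $b=v$ in the coefficients of \eqref{curv} gives
$(r+1)(r+2)\Theta(L)$. Thus $\widetilde R\,L=0$ is equivalent to the single
equation $\Theta(L)=0$.

In \cite{HTY} the prolongation variables of a metric are the Young projections
$k^{(q)}$ of $\nabla^qk$ to type $(r,q)$, for $0\leq q\leq r$. The integrability
condition of $k^{(q)}$ is the corresponding component of the curvature of the
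prolonged system.

\begin{cor}\label{cor-hty}
For every $r$, the integrability condition of $k^{(q)}$ holds identically if
$q<r$, and that of $k^{(r)}$ has Young type $(r+1,r+1)$. In particular, the
conjecture of \cite[Section 3.1]{HTY} is true.
\end{cor}

\begin{proof}
The $k^{(q)}$ are linear coordinates on the fibres of $\cF$. The prolonged
equations are obtained from the Ricci identity and at most $r$ derivatives of
\eqref{kill}, so they hold at $x$ whenever $j^r_x\phi=0$. By
Theorem~\ref{thm-conn}(1), the connection they define corresponds to $\tn$ under
$\cL:\cF\to\cT_{(r,r)}$. By Theorem~\ref{thm-curv}, $L'=\widetilde R(a,b)L$
satisfies $L'(X+\xi,v)=L'(\xi,v)$. So \eqref{rec} shows that $L'$ corresponds to
an $r$-jet with vanishing $(r-1)$-jet and leading term $L'$. Hence only the
component $k^{(r)}$ of the curvature can be non-zero, and it is the image of
$\Theta(L)$ under a $GL(n,\R)$-equivariant linear map.
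\end{proof}

\begin{remark}
The Young type is the one suggested by Kostant's theorem and the general theory of
\cite{HSSS}; compare \cite{EL} for $r\leq2$. Beyond the type,
Theorem~\ref{thm-curv} gives the integrability condition itself.
\end{remark}

\section{The submaximal dimension}

From now on $n\geq3$. On $\R^n$ take coordinates $s,y^1,\dots,y^{n-2},z$, with
velocities $u,v^1,\dots,v^{n-2},w$, and put
\[
p^i=y^iu-sv^i,\qquad p^{ij}=y^iv^j-y^jv^i,\qquad p=p^1 .
\]
The \emph{model} is the connection with geodesic spray
\begin{equation}\label{model}
G_0=u\,\partial_s+\sum_i v^i\partial_{y^i}+w\,\partial_z+pu\,\partial_w .
\end{equation}
It preserves the coordinate volume form. It satisfies
$R(\partial_{y^1},\partial_s)\partial_s=-\frac32\partial_z$, so its Weyl tensor
vanishes nowhere. In the coordinates $x^1=\frac13(2z-s^2y^1)$, $x^2=s$,
$x^{i+2}=y^i$, its only non-zero Christoffel symbols are
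$\Gamma^1_{23}=\Gamma^1_{32}=x^2$. So the model is Egorov's connection
\cite{Eg,KM}. Let $\cA_r$ be the space of polynomials in the positions and
velocities that are homogeneous of degree $r$ in the velocities and are
annihilated by $G_0$.

\subsection{Degeneration to the model}

\begin{prop}\label{prop-deg}
If $(M,\bp)$ is not flat, then $\dim\cK_r\leq\dim\cA_r$.
\end{prop}

\begin{proof}
Let $o$ be a point where the Weyl tensor is non-zero. Near $o$ choose
$\nabla\in\bp$ preserving a volume form. We claim that there are $a,b\in T_oM$
such that $a$, $b$ and $R(b,a)a$ are linearly independent. The expression
$a\wedge b\wedge R(b,a)a$ depends only on the Weyl tensor, and does so linearly.
The Weyl tensors for which it vanishes for all $a,b$ form a submodule of an
irreducible module. This submodule does not contain the Weyl tensor of the model,
so it is zero. The claim follows.

Take normal coordinates $\mathbf x=(s,y^i,z)$ at $o$ such that, at $o$,
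\[
\partial_s=a,\qquad\partial_{y^1}=b,\qquad\partial_z=-\tfrac23R(b,a)a .
\]
In normal coordinates the geodesic equation is
\begin{equation}\label{geo}
\ddot{\mathbf x}=-\tfrac23R_o(\mathbf x,\dot{\mathbf x})\dot{\mathbf x}
+O(|\mathbf x|^2),
\end{equation}
with a remainder that is quadratic in $\dot{\mathbf x}$. Grade formal power
series by the \emph{scaling degree}
\[
|s|=|u|=2,\quad |y^1|=|v^1|=3,\quad |y^i|=|v^i|=4\ \ (i\geq2),\quad |z|=|w|=7 .
\]
Every monomial in the remainder of \eqref{geo} has scaling degree at least $8$.
Since $R_o(\cdot,\cdot)$ is skew, every monomial of
$R_o(\mathbf x,\dot{\mathbf x})\dot{\mathbf x}$ has scaling degree at least
$2+3+2=7$, and the part of degree exactly $7$ is $pu\,R(b,a)a$. The variables $u$
and $v^i$ have degree less than $7$, and $w$ has degree $7$. Therefore the Taylor
series of the geodesic spray is $G_0+G_+$, where $G_0$ is the vector field
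\eqref{model} and preserves the scaling degree, while $G_+$ strictly raises it.

By Theorem~\ref{thm-conn}, a non-zero $k\in\cK_r$ has a non-zero Taylor series at
$o$. As a function of positions and velocities, this series is annihilated by
$G_0+G_+$. Its part of lowest scaling degree is a polynomial annihilated by
$G_0$. So if we filter $\cK_r$ by the lowest scaling degree, the associated graded
space embeds in $\cA_r$.
\end{proof}

\subsection{Killing tensors of the model}
Let $\cP=\R[s,y^i,u,v^i]$. This is the polynomial algebra of Section~\ref{alg} for
$\V=\R^{n-1}$, with $e=u\partial_s+\sum v^i\partial_{y^i}$. Put
\[
I=\ker e=\bigoplus_{0\leq l\leq d}I_{d,l},\qquad
I_{d,l}=I\cap\cP_{d-l,d}=\V_{(d,d-l)} .
\]
By Weyl's formula,
\begin{equation}\label{c}
c(d,l):=\dim I_{d,l}=\frac{l+1}{d+1}\binom{d+n-2}{d}\binom{d-l+n-3}{d-l}.
\end{equation}
Since $I_{d,l}$ is irreducible, it is spanned by the products of $l$ factors from
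$\{u,v^i\}$ and $d-l$ factors from $\{p^i,p^{ij}\}$.

Replace the variable $w$ by $\omega=w-ps$, which is also linear in the
velocities. Then $G_0$ becomes the derivation
\[
G_0=e+(\omega+ps)\,\partial_z\qquad\text{of }\cP[\omega][z].
\]
It annihilates $I[\omega]$. Direct differentiation, using $G_0w=pu$, shows that it
also annihilates
\begin{align*}
\zeta&=uz-\omega s-\tfrac12ps^2,\\
\eta^{ij}&=v^iv^jz-\tfrac12w(y^iv^j+y^jv^i)+\tfrac12pu\,y^iy^j .
\end{align*}
These are homogeneous in the velocities, of degrees $1$ and $2$. Writing $q=v^1$
and $\eta=\eta^{11}$, we find
\begin{equation}\label{Delta}
\Delta:=q^2\zeta-u\eta=\omega pq-\tfrac12p^3 .
\end{equation}

Assign the values
\[
\nu(u)=2,\qquad\nu(v^i)=1,\qquad\nu(s)=\nu(y^i)=-1,\qquad\nu(\omega)=0,
\]
and extend $\nu$ additively to monomials. For $F\in\cP[\omega]$ let $\nu(F)$ be
the least value of $\nu$ on a monomial of $F$, with $\nu(0)=\infty$. Then $\nu$ is
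a valuation. If $F\in I_{d,l}$ and $u^i$ is the highest power of $u$ dividing $F$,
then
\begin{equation}\label{nu}
F/u^i\in I_{d-i,l-i},\qquad \nu(F)=l+i .
\end{equation}
Distinct spaces $\omega^jI_{d,l}$ involve disjoint sets of monomials. Hence
$\nu\geq0$ on $I[\omega]$. Also $\nu(p)=0$, and so $\nu(\Delta)=0$.

\begin{prop}\label{prop-lead}
Let $F_m\in\cP[\omega]$ be non-zero and of degree $r$ in the velocities. There is
an element $F=F_mz^m+F_{m-1}z^{m-1}+\dots+F_0$ of $\cA_r$ with leading coefficient
$F_m$ if and only if $F_m\in I[\omega]$ and $\nu(F_m)\geq2m$.
\end{prop}

\begin{proof}
($\Leftarrow$) By \eqref{nu}, $F_m$ is a sum of terms $\omega^ju^iF'$ with
$F'\in I_{d,l}$ and $2i+l\geq2m$. We may take each $F'$ to be a multiple of one of
the products spanning $I_{d,l}$. Each term is then an element of $I[\omega]$ times
a product of $m$ factors from $\{u,\ v^iv^j\}$, because
$i+\lfloor l/2\rfloor\geq m$. Replacing these factors by $\zeta$ and $\eta^{ij}$,
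respectively, gives $F$.

($\Rightarrow$) The coefficient of $z^m$ in $G_0F=0$ gives $eF_m=0$, so
$F_m\in I[\omega]$. Write $\zeta=uz+\zeta_0$ and $\eta=q^2z+\eta_0$ with
$\zeta_0,\eta_0\in\cP[\omega]$. By \eqref{Delta},
\[
\Delta=q^2\zeta-u\eta,\qquad \Delta z=\zeta_0\eta-\eta_0\zeta .
\]
Therefore $\Delta^mF=\sum_jF_j(\Delta z)^j\Delta^{m-j}$ is a binary form of degree
$m$ in $\zeta$ and $\eta$:
\[
\Delta^mF=\sum_{i=0}^m\lambda_i\,\zeta^i\eta^{m-i},\qquad\lambda_i\in\cP[\omega].
\]
Since $\Delta\neq0$, the quotient $\zeta/\eta$ is a non-constant function of $z$.
So the products $\zeta^i\eta^{m-i}$ are linearly independent over $\cP[\omega]$.
Now $G_0$ annihilates $\Delta$, $F$, $\zeta$ and $\eta$. Applying it gives
$e\lambda_i=0$, and hence $\nu(\lambda_i)\geq0$, for all $i$. Comparing the
coefficients of $z^m$, we obtain
\[
\Delta^mF_m=\sum_{i=0}^m\lambda_i\,u^iq^{2(m-i)} .
\]
The right-hand side has valuation at least $2m$, and $\nu(\Delta)=0$. Thus
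$\nu(F_m)\geq2m$.
\end{proof}

\subsection{The gap theorem}
With $c(d,l)$ as in \eqref{c}, define
\begin{equation}\label{submax}
N'(n,r)=\sum_{\substack{0\leq l\leq d\leq r\\ l\text{ odd}}}\frac{l+1}2\,c(d,l)
+\sum_{\substack{0\leq l\leq d\leq r\\ l\text{ even}}}
\Big(r-d+1+\frac l2\Big)c(d,l).
\end{equation}

\begin{thm}\label{thm-gap}
Let $(M,\bp)$ be a connected projective manifold of dimension $n\geq3$ that is not
flat. Then for every $r\geq1$,
\[
\dim\cK_r\leq N'(n,r)<N(n,r).
\]
On every non-empty connected open subset of the model \eqref{model} we have
$\dim\cK_r=N'(n,r)$ for all $r$, and the algebra of Killing tensors is generated
by $u$, $v^i$, $p^i$, $p^{ij}$, $\omega$, $\zeta$ and $\eta^{ij}$.
\end{thm}

\begin{proof}
Filter $\cA_r$ by the degree in $z$, and let $I[\omega]_r$ be the part of
$I[\omega]$ of degree $r$ in the velocities. Proposition~\ref{prop-lead} gives
\begin{equation}\label{count}
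\dim\cA_r=\sum_{m\geq0}\dim\{F\in I[\omega]_r:\ \nu(F)\geq2m\}.
\end{equation}
Choose a complement $\bar I_{d,l}$ to $uI_{d-1,l-1}$ in $I_{d,l}$. It has dimension
$c(d,l)-c(d-1,l-1)$, where $c$ is zero outside $0\le l\le d$, and no non-zero
element of it is divisible by $u$. The space $I[\omega]_r$ is the direct sum of
the spaces $\omega^ju^i\bar I_{d,l}$ with $i+j+d=r$. By \eqref{nu}, the subspace
$\{\nu\geq2m\}$ is the sum of those with $2i+l\geq2m$. So
$\omega^ju^i\bar I_{d,l}$ is counted $i+\lfloor l/2\rfloor+1$ times in
\eqref{count}. Put
\[
g(t,l)=\sum_{i=0}^t\big(i+\lfloor l/2\rfloor+1\big)
=(t+1)\big(t/2+\lfloor l/2\rfloor+1\big),
\]
so that $g(-1,l)=0$. Then
\begin{align*}
\dim\cA_r&=\sum_{0\le l\le d\leq r}g(r-d,l)\big(c(d,l)-c(d-1,l-1)\big)\\
&=\sum_{0\le l\le d\leq r}\big(g(r-d,l)-g(r-d-1,l+1)\big)\,c(d,l).
\end{align*}
The difference $g(t,l)-g(t-1,l+1)$ equals $(l+1)/2$ for odd $l$ and $t+1+l/2$ for
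even $l$. Hence $\dim\cA_r=N'(n,r)$, and Proposition~\ref{prop-deg} gives the upper
bound.

Applying the branching rule twice gives
\begin{equation}\label{branch}
N(n,r)=\sum_{0\leq l\leq d\leq r}(l+1)\,c(d,l).
\end{equation}
On non-zero elements of $I_{d,l}$ we have $\nu\leq2l$. So $\omega^{r-d}I_{d,l}$
contributes at most $(l+1)c(d,l)$ to \eqref{count}. The summand
$\omega^{r-1}I_{1,1}$ contributes $n$, which is less than $2c(1,1)=2(n-1)$. Thus
$N'<N$.

On a connected open subset of the model, $\cA_r\subset\cK_r$, and the upper bound
forces equality. The statement about generators follows from the proof of
Proposition~\ref{prop-lead}, by induction on the degree in $z$.
\end{proof}

\begin{cor}\label{cor-gap}
Let $n\geq3$ and $r\geq1$. Either the connection $\tn$ on $\cT_{(r,r)}$ is flat,
or it has at most $N'(n,r)$ linearly independent parallel sections. A connected
pseudo-Riemannian $n$-manifold with more than $N'(n,r)$ linearly independent
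Killing tensors of rank $r$ has constant curvature.
\end{cor}

\begin{proof}
If $\bp$ is flat, then $\tn$ is flat by Theorem~\ref{thm-curv}. Otherwise apply
Theorems~\ref{thm-conn} and~\ref{thm-gap}. By Beltrami's theorem, a projectively
flat metric has constant curvature.
\end{proof}

\begin{remark}
By \eqref{submax} and \eqref{branch},
\[
N'(n,r)=\tfrac12N(n,r)+\tfrac12\sum_{d=0}^r\big(2(r-d)+1\big)\sum_{l\text{ even}}c(d,l).
\]
The function $c(d,l)$ is a polynomial of total degree $2n-5$, and
$\sum_lc(d,l)=N(n-1,d)$. So the inner sum is $\frac12N(n-1,d)+O(d^{2n-5})$. Since
$N(n,r)\sim r^{2n-2}/(n!\,(n-1)!)$, it follows that
\[
\lim_{r\to\infty}\frac{N'(n,r)}{N(n,r)}=\frac12+\frac{n}{4(2n-3)}
\in\Big(\frac58,\frac34\Big].
\]
\end{remark}

\begin{remark}
Projective weights play no role in the proof of Proposition~\ref{prop-deg}. It
needs only that a Killing tensor is determined by its Taylor series at a point,
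which holds for any torsion-free connection \cite{BCEG}. So the same sharp bound
holds for unweighted Killing tensors of connections that are not projectively
flat, whether or not they preserve a volume form. The model is not metrisable
\cite{KM}, and the smaller value that Kruglikov \cite{Kr} expects for Riemannian
metrics when $r=2$ is not decided here.
\end{remark}

\section{Explicit results in low rank}

Let $\sB^j_{a,b}$ be the part of \eqref{B} that raises the degree in $\xi$ by $j$.
Put $\sB^j=\sB^j_{0,v}$ and $W'=\xi^A\D_AW$. The first two terms are
\begin{align*}
\sB^1_{a,b}&=\tfrac16\big(W(\xi,2a+b)\xi\big)\dx+\tfrac12\big(W(\xi,a+b)v\big)\dv,\\
\sB^2_{a,b}&=\tfrac1{12}\big(W'(\xi,a+b)\xi\big)\dx+\tfrac16\big(W'(\xi,a+2b)v\big)\dv .
\end{align*}

\subsection{Rank one}
Put $K(v)=L(X,v)$. Then $\sS L=K+L+\frac12K(W(\xi,v)\xi)$. By \eqref{conn} and the
Bianchi identity,
\[
a^A\cR_A\sharp L=\tfrac12\pi K\big(W(a,v)\xi+W(\xi,v)a+W(\xi,a)v\big)
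=K\big(W(\xi,v)a\big),
\]
in agreement with \cite[Section 4.1]{GL}. Theorem~\ref{thm-gap} gives
$N'(n,1)=\binom n2+2$, so the gap is $n-2$.

\subsection{Rank two and beyond}
For $r=2$ put $K_0=L(X,v)$ and $K_1=X\dx\,L$. Formula \eqref{conn} reads
\[
a^A\cR_A\sharp L=\pi\Big(a\dx\,\sigma\big(\sB^1K_1+\sB^2K_0\big)
+\sB^1_{a,0}K_1+\sB^2_{a,0}K_0\Big).
\]
Theorem~\ref{thm-gap} gives
\[
N'(n,2)=\tfrac1{12}\big(n^4+17n^2-30n+48\big),
\]
so the gap is $\frac13(n-2)(n^2-n+6)$. Some further values are as follows.
\[
\begin{array}{c|cccc}
r&1&2&3&4\\ \hline
N(3,r)&6&20&50&105\\
N'(3,r)&5&16&39&81\\ \hline
N(4,r)&10&50&175&490\\
N'(4,r)&8&38&129&356
\end{array}
\]
For comparison, $\mathbb{CP}^2$ has $8$ independent Killing tensors of rank one and
$36$ of rank two \cite{EL}.

\end{document}
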